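# The exact approximation order of $C^1$ isogeometric spaces on planar multi-patch domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximation order of $C^1$ isogeometric spline spaces on every regular planar multi-patch spline geometry, for every degree $p$ and regularity $r$. The answer depends on one integer $\mu$ attached to the geometry. If $r\ge p-\mu$, the spaces lock. Otherwise the order in $H^k$, $k=0,1,2$, is exactly $\min\{p+1,\,p-\mu+5/2\}-k$, with upper bounds uniform in $p$ and $r$. This gives a necessary and sufficient condition for optimal order, which is strictly weaker than analysis-suitability. We also prove error estimates for $C^s$ spaces for every $s$, and show that they are sharp for generic geometries.

## 1. Known results

Consider a planar domain made of tensor-product patches that meet only continuously. We study the globally $C^1$ functions whose pullbacks are splines of degree $p$ and regularity $r$.

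Collin, Sangalli and Takacs [4] introduced analysis-suitable $G^1$ (AS-$G^1$) geometries. They proved that on an AS-$G^1$ interface the space of traces and transversal derivatives contains $\mathcal S^p_{r+1}\times\mathcal S^{p-1}_r$. They identified locking for $r=p-1$, and studied other geometries when one patch is the identity. They did not prove upper error bounds.

The best previous result is due to Hasanova, Takacs and Takacs [6]. They prove optimal error estimates, with constants independent of $p$, on AS-$G^1$ multi-patch domains for $1\le r\le p-2$. Estimates for bilinear elements appeared earlier in [9].

Outside the AS-$G^1$ class, dimensions and bases have been obtained from syzygies of the gluing data [1, 11], and degree elevation has been used to restore convergence in computations [3, 8]. To my knowledge, neither the convergence rate nor the locking threshold was known for general geometries. The AS-$G^1$ condition is often stated to be necessary for optimal order [7, 8], on the basis of [4, Theorem 3]. Section 8 shows that this statement and that theorem both need correction.

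For $C^s$ spaces on bilinear geometries with $s\le r\le p-s-1$, Kapl and Vitrih [10] observed optimal order numerically and left its proof open. An extension of the error analysis to such spaces is suggested in [6].

## 2. Setting and results

### Geometry and spaces

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, partitioned without hanging nodes into finitely many patches $F_\nu([0,1]^2)$, with at least one interface. The parametrizations agree along interfaces, up to reversal.

Fix integers $n_0,\rho\ge1$. Each $F_\nu$ is injective, of class $C^\rho$, and has nowhere vanishing Jacobian. Its restriction to each closed cell of the *coarse grid* of size $1/n_0$ extends analytically to a neighbourhood of that cell. If these restrictions are polynomials of bidegree at most $(q,q)$, we speak of a *spline geometry of degree $q$*.

Let $1\le r\le p-1$ and $h=1/n$ with $n_0\mid n$. Let $\mathcal S_h$ be the splines of degree $p$ on the uniform mesh of size $h$ that are $C^{r_0}$ at the coarse knots and $C^r$ at the other knots, where $r_0=\min\{r,\rho\}$. The setting of [4] has $r_0=r$. For $1\le s\le r_0$ and $0\le k\le s+1$ put
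$$V_h^s=\{\varphi\in C^s(\overline\Omega):\varphi\circ F_\nu\in\mathcal S_h\otimes\mathcal S_h\ \ \forall\nu\}\subset H^{s+1}(\Omega),$$
$$\operatorname{err}^s_k(\varphi,h)=\inf_{\varphi_h\in V_h^s}\|\varphi-\varphi_h\|_{H^k(\Omega)}.$$

### The index of a geometry

At an interface, write the adjacent maps as $F^L$ on $[-1,0]\times[0,1]$ and $F^R$ on $[0,1]^2$, with $F^L(0,v)=F^R(0,v)=F_0(v)$. A *segment* is a closed coarse interval $I$ of an interface. On a segment, $F^L$ and $F^R$ denote the analytic extensions of the adjacent pieces.

For a pair of smooth functions $g=(g^L,g^R)$, write $g^S_m=\partial_u^mg^S(0,\cdot)$, $S\in\{L,R\}$. Call $g$ *$s$-compatible* on an interval $J\subset I$ if the two functions $g^S\circ(F^S)^{-1}$ have the same derivatives up to order $s$ along $F_0(J)$. This depends only on the $g^S_m$ with $m\le s$.

For $s=1$, compatibility means [4] that $g_0^L=g_0^R=:g_0$ and that $w=(g_0',g_1^L,g_1^R)$ satisfies
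$$\beta w_0+\alpha^Rw_L-\alpha^Lw_R=0,\tag{1}$$
where, at $u=0$,
$$\alpha^S=\det[\partial_uF^S,F_0'],\qquad\beta=\det[\partial_uF^L,\partial_uF^R],\qquad\alpha^L\alpha^R>0.$$

**Definition.** A *$C^s$ chart of degree $d$* on $I$ is a pair of polynomial maps $X^L,X^R:\mathbb R^2\to\mathbb R^2$, of degree at most $d$ in $v$, such that both components are $s$-compatible on $I$ and $\det DX^S(0,v)\ne0$ on $I$.

The segment is *$s$-flat* if there is a constant $c$ with $\partial_u^mF^R=c^m\partial_u^mF^L$ on $\{0\}\times I$ for all $m\le s$.

Set $\mu_s(I)=0$ if $I$ is $s$-flat. Otherwise let $\mu_s(I)\in\{1,2,\dots,\infty\}$ be the least degree of a $C^s$ chart, with value $\infty$ if there is none. Finally, set
$$\mu_s=\max_I\mu_s(I),\qquad\mu=\mu_1.$$

These numbers do not depend on $p$, $r$ or $h$. A spline geometry of degree $q$ is its own chart, so it has $\mu_s\le q$. Lemma 8 reduces the computation of $\mu$ to linear algebra.

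### Results

"Generic $\varphi$" means all $\varphi$ in an open dense subset of $C^\infty(\overline\Omega)$ that meets $C_c^\infty(\Omega)$.

**Theorem 1.** Let $\tau=\min\{p+1,\ p-\mu+\frac52\}$.

**(a)** Suppose $r\le p-\mu-1$. For $k\in\{0,1,2\}$ and real $t\in[k,\tau]$,
$$\operatorname{err}^1_k(\varphi,h)\le Ch^{t-k}\|\varphi\|_{H^t(\Omega)}\qquad\text{for all }\varphi\in H^t(\Omega),$$
where $C$ depends only on the geometry and $t$. For generic $\varphi$ there is $c>0$ such that $\operatorname{err}^1_k(\varphi,h)\ge c\,h^{\tau-k}$ for all small $h$.

**(b)** Suppose $r\ge p-\mu$. Then $\inf_h\operatorname{err}^1_2(\varphi,h)>0$ for generic $\varphi$.

**Theorem 2.** Let $1\le s\le r_0$ and $\tau_s=\min\{p+1,\ p-s(\mu_s-1)+\frac32\}$.

**(a)** Suppose $r\le p-s\mu_s-1$. For integers $0\le k\le s+1$ and real $t\in[k,\tau_s]$,
$$\operatorname{err}^s_k(\varphi,h)\le Ch^{t-k}\|\varphi\|_{H^t(\Omega)},$$
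where $C$ depends only on the geometry, $s$ and $t$.

**(b)** Consider a spline geometry of degree $q$ such that, on some segment,
$$\alpha^L\text{ and }\alpha^R\text{ are coprime and }\deg\alpha^R=2q-1.\tag{2}$$
Then $\mu_s=q$. If $r\le p-sq-1$, then $\operatorname{err}^s_k(\varphi,h)\ge c\,h^{\tau_s-k}$ for generic $\varphi$ and small $h$.

Condition (2) is generic (Section 7). For example, on a generic bicubic geometry the $C^1$ spaces lock for all $p\le4$. For $p=5$, $r=1$, their $H^2$ order is $5/2$ instead of $4$. Bilinear geometries have $\mu_s\le1$, so Theorem 2(a) gives optimal order for $V_h^s$ throughout the range of $p,r,s$ considered in [10].

**Corollary 3.** We have $\operatorname{err}^1_2(\varphi,h)=O(h^{p-1})$ for all smooth $\varphi$ if and only if either $\mu=0$, or $\mu=1$ and $r\le p-2$.

Moreover, $\mu\le1$ if and only if the AS-$G^1$ condition holds on each segment separately. For $C^3$ patches this is equivalent to AS-$G^1$. For $C^1$ and $C^2$ spline patches it is strictly weaker.

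On AS-$G^1$ geometries, the optimal $p$-independent bound is due to [6]. The new results are the exact rates and locking threshold for all other geometries, the criterion in Corollary 3, and the $C^s$ estimates. For $s\ge2$ we do not determine the exact order on every geometry. Trial functions with NURBS weights are not treated.

## 3. A univariate operator

Let $I$ be a coarse interval, and let $S_d(I)$ be the $C^{d-1}$ splines of degree $d$ on its mesh. Write $D^{-1}$ for integration from the left endpoint and $\|\cdot\|$ for the $L^2$ norm.

We use the following theorem of Sande, Manni and Speleers [12]. If $\Pi$ is the $L^2$ projection onto $S_n(I)$, then
$$\|f-\Pi f\|\le(h/\pi)^j\|D^jf\|\qquad(1\le j\le n+1).\tag{3}$$

**Lemma 4.** Fix $N\ge1$. There are $C,h_0>0$, depending only on $N$ and $|I|$, with the following property. For each $d\ge1$ there is an integer $\ell_d$ with $\min\{d,N\}+1\le\ell_d\le3N+1$, and for each $h\le h_0$ a continuous linear map $Q_d:C^\infty(I)\to S_d(I)$, such that for $-N\le j\le\min\{d,N\}$:

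1. $D^j(f-Q_df)$ vanishes at both ends of $I$;
2. $\|D^j(f-Q_df)\|\le Ch^{\ell_d-j}\|D^{\ell_d}f\|$.

*Proof.* **Case $d\le3N$.** Put $n=d+N$ and $\ell_d=d+1$. Let $R$ be the de Boor–Fix quasi-interpolant [2] into $S_n(I)$. Its $i$th B-spline coefficient has the form $\sum_{j\le n}c_{ij}f^{(j)}(\xi_i)$, where $|c_{ij}|\le Ch^j$ and $\xi_i$ is any chosen point in the support of that B-spline. It reproduces polynomials of degree $n$. Subtracting a local Taylor polynomial therefore gives
$$\|D^j(f-Rf)\|\le Ch^{n+1-j}\|D^{n+1}f\|\qquad(0\le j\le n).$$

For small $h$, no B-spline is active on both end intervals. For those active on an end interval, choose $\xi_i$ to be the corresponding endpoint of $I$. On that interval $Rf$ is then the degree-$n$ Taylor polynomial of $f$ at the endpoint.

Set $Q_d=D^NRD^{-N}$. Then $D^j(f-Q_df)=D^{N+j}(1-R)D^{-N}f$ for $-N\le j\le d$, and both claims follow.

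**Case $d\ge3N+1$.** We use a Ritz-type construction, as in [13]. Put $\ell=\ell_d=N+1$, let $\Pi$ project onto $S_{d-\ell}(I)$, and set
$$z=(1-\Pi)D^\ell f,\qquad Q_df=f-D^{-\ell}z.$$
Then $D^\ell Q_df=\Pi D^\ell f$, so $Q_df\in S_d(I)$. Also $D^j(f-Q_df)=D^{-i}z$, where $i=\ell-j\in[1,2N+1]$.

Since $d-\ell\ge2N$, the function $z$ is orthogonal to polynomials of degree $i-1$. Hence $D^{-i}z$ vanishes at both ends. For $\psi\in L^2(I)$, put $\Psi=(D^{-i})^*\psi$, so that $D^i\Psi=\pm\psi$. By (3),
$$|(D^{-i}z,\psi)|=|(z,(1-\Pi)\Psi)|\le(h/\pi)^i\|D^\ell f\|\,\|\psi\|.\qquad\square$$

## 4. The upper bound

We approximate only the derivatives of order exactly $s$ along an interface, taken in a chart of least degree. The lower derivatives are recovered by integration. The negative values of $j$ in Lemma 4 ensure that each integration gains a power of $h$ and preserves the endpoint data.

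### Compatible data in a chart

Let $X$ be a $C^s$ chart of degree $\delta$ on $I$, and put $X_0=X^L(0,\cdot)=X^R(0,\cdot)$. For multi-indices $\gamma\in\mathbb N_0^2$ define
$$c^S_{m,\gamma}(v)=\frac1{\gamma!}\,\partial_u^m\big(X^S(u,v)-X_0(v)\big)^\gamma\Big|_{u=0}.$$
This is a polynomial of degree at most $|\gamma|\delta$, and it vanishes if $|\gamma|>m$.

**Lemma 5.** A smooth pair $g$ is $s$-compatible on $J\subset I$ if and only if there are smooth functions $a_\gamma$, $|\gamma|\le s$, on $J$ such that
$$a_\gamma'=a_{\gamma+(1,0)}X_{0,1}'+a_{\gamma+(0,1)}X_{0,2}'\qquad(|\gamma|<s),\tag{4}$$
$$g^S_m=\sum_{|\gamma|\le m}c^S_{m,\gamma}a_\gamma\qquad(m\le s,\ S=L,R).\tag{5}$$

*Proof.* The two local diffeomorphisms $X^S\circ(F^S)^{-1}$ have the same $s$-jet at $F_0(v)$. So $g$ is compatible exactly when the two local functions $g^S\circ(X^S)^{-1}$ have the same $s$-jet at $X_0(v)$ for each $v$. In that case let $a_\gamma(v)$ be their common derivatives. The chain rule gives (4) and (5).

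Conversely, assume (4) and (5), and set $T_v(x)=\sum_{|\gamma|\le s}a_\gamma(v)(x-X_0(v))^\gamma/\gamma!$. By (5),
$$g^S(u,v)=T_v(X^S(u,v))+O(|u|^{s+1}).$$
By (4),
$$\partial_vT_v(x)=\sum_{|\gamma|=s}a_\gamma'(v)(x-X_0(v))^\gamma/\gamma!.$$
Integrating this from a fixed $v_0$ to $v$ gives
$$g^S(u,v)=T_{v_0}(X^S(u,v))+O\big((|u|+|v-v_0|)^{s+1}\big).$$
Both functions $g^S\circ(X^S)^{-1}$ therefore have the jet $T_{v_0}$ at $X_0(v_0)$. $\square$

### Proof of Theorem 2(a)

As in [6], we correct a tensor-product approximation along the edges.

Fix an integer $N\ge\max\{t,\rho,s+1,s\mu_s\}$ in Lemma 4. No constant below depends on $p$, $r$ or $h$. For $h>h_0$ the approximant $0$ suffices, so assume $h\le h_0$. Put $E=h^t\|\varphi\|_{H^t(\Omega)}$.

**Step 0: smoothing.** Extend $\varphi$ boundedly to $H^t(\mathbb R^2)$ and discard the Fourier frequencies $|\xi|>1/h$. This changes $\varphi$ by at most $Ch^{-k}E$ in $H^k$. We may thus assume that $\varphi$ is smooth and
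$$h^\lambda\|\varphi\|_{H^\lambda(\mathbb R^2)}\le C_\lambda E\qquad(\lambda\ge t).\tag{6}$$

Let $f$ be a linear combination, with fixed smooth coefficients, of derivatives of $\varphi$ of order at most $m$ along a segment. The trace theorem and (6) give
$$h^\ell\|f\|_{H^\ell(I)}\le Ch^{-m-1/2}E\qquad\text{if }\ell\ge1\text{ and }\ell+m+\tfrac12\ge t.\tag{7}$$

**Step 1: patches.** Let $g_\nu=\varphi\circ F_\nu$. On each coarse cell put $G_\nu=Q^uQ^vg_\nu$, where $Q^u$ and $Q^v$ denote $Q_p$ acting in the indicated variable. These two operators commute.

On a side of a coarse cell, each transversal derivative of $G_\nu$ of order at most $r_0$ equals $Q_p$ applied to the same derivative of $g_\nu$. Since $g_\nu\in C^{r_0}$, it follows that $G_\nu\in\mathcal S_h\otimes\mathcal S_h$.

We have $\ell_p\ge t$ and
$$1-Q^uQ^v=(1-Q^u)+(1-Q^v)-(1-Q^u)(1-Q^v).$$
Lemma 4 and (6) therefore give, on each coarse cell,
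$$\|\partial_u^i\partial_v^j(g_\nu-G_\nu)\|\le Ch^{-i-j}E\qquad(i+j\le s+1).\tag{8}$$

**Step 2: interfaces.** Let $g^S=\varphi\circ F^S$. On each segment $I$ we construct functions $\tilde g^S_m$, $m\le s$, such that:

- **(i)** they are $C^r$ splines of degree at most $p$, and form $s$-compatible data on each mesh interval;
- **(ii)** $g^S_m-\tilde g^S_m$ and its derivatives up to order $r_0$ vanish at both ends of $I$;
- **(iii)** $\|D^j(g^S_m-\tilde g^S_m)\|\le Ch^{-m-j-1/2}E$ for $0\le j\le s+1$.

If $I$ is $s$-flat, compatibility reads $g^R_m=c^mg^L_m$. Then $\tilde g^S_m=Q_pg^S_m$ works, by Lemma 4 and (7).

Otherwise take a chart of degree $\delta=\mu_s(I)$ and set $d=p-s\delta\ge r+1$. Let $a_\gamma$ be the derivatives of $\varphi$ in this chart, as in Lemma 5. Put
$$\tilde a_\gamma=Q_da_\gamma\qquad(|\gamma|=s).$$
For $|\gamma|=s-1,\dots,0$, define $\tilde a_\gamma$ by integrating (4), with the same value as $a_\gamma$ at the left endpoint. Define $\tilde g^S_m$ from the $\tilde a_\gamma$ by (5).

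Each integration step raises the degree by at most $\delta$. So $\tilde a_\gamma$ is a $C^r$ spline of degree at most $p-|\gamma|\delta$. With Lemma 5, this proves (i).

Let $\eta_\gamma=a_\gamma-\tilde a_\gamma$. We claim that for $|\gamma|=s-n$, the function $\eta_\gamma$ is a sum of terms
$$\theta\,D^{-i}\eta_\zeta,\qquad|\zeta|=s,\quad n\le i\le n\delta,\quad\deg\theta\le n\delta-i,\tag{9}$$
where the polynomials $\theta$ depend only on the chart. This is trivial for $n=0$. The induction step follows from (4), the bound $\deg X_0'\le\delta-1$, and the identity
$$D^{-1}(\theta f)=\sum_{l\ge0}(-1)^l\theta^{(l)}D^{-1-l}f.$$

Since $s\delta\le N$ and $\min\{d,N\}\ge\max\{r_0,s+1\}$, Lemma 4 applies to the terms (9) and to all the derivatives we need. Its first assertion gives (ii).

The condition $t\le\tau_s$ implies $\ell_d+s+\frac12\ge t$. The second assertion of Lemma 4 and (7) now give
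$$\|D^j\eta_\gamma\|\le Ch^{\ell_d+n-j}\sum_{|\zeta|=s}\|a_\zeta\|_{H^{\ell_d}(I)}\le Ch^{-|\gamma|-j-1/2}E.$$
Only indices $|\gamma|\le m$ occur in (5), so (iii) follows.

**Step 3: correction.** For each side $S$ of each interface, let $G^S$ be the function from Step 1 in the interface coordinates. Put
$$\Delta^S_m=\tilde g^S_m-\partial_u^mG^S(0,\cdot).$$
On each segment, $\partial_u^mG^S(0,\cdot)$ is obtained from $g^S_m$ by $Q_p$ or by its mirror image. So it also satisfies (ii) and (iii). Consequently $\Delta^S_m\in\mathcal S_h$, its derivatives of order at most $s$ vanish at $v=0,1$, and
$$\|D^j\Delta^S_m\|\le Ch^{-m-j-1/2}E.$$

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. On the coarse interval adjacent to $u=0$ on side $S$, let
$$B^S_m=Q_p\big[\chi(u/h)\,u^m/m!\big],$$
and extend it by zero. By Lemma 4, $B^S_m$ belongs to the spline space in $u$. It has the same $s$-jet as $u^m/m!$ at $0$ and zero $s$-jet at the opposite edge. Also $\|D^iB^S_m\|\le Ch^{m+1/2-i}$ for $i\le s+1$.

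Add $\sum_{m\le s}B^S_m(u)\Delta^S_m(v)$ to $G^S$. This makes the data on the given edge equal to $\tilde g^S_m$. It does not change the $s$-jets on the other three edges, so all corrections can be made independently. Moreover,
$$\|\partial_u^i\partial_v^j(B^S_m\Delta^S_m)\|\le Ch^{-i-j}E\qquad(i+j\le s+1).\tag{10}$$

By (i), the corrected patches have matching physical derivatives up to order $s$ on every interface. By continuity they also match at the vertices. They thus define a function $\varphi_h\in V^s_h$. By (8), (10) and the chain rule on coarse cells, $\|\varphi-\varphi_h\|_{H^k(\Omega)}\le Ch^{-k}E$. $\square$

The case $s=1$ is the upper bound in Theorem 1(a).

**Remark.** For $\varphi\in C^\infty(\overline\Omega)$, the frequency truncation can be omitted, with constants that depend on $\varphi$. The construction then preserves vanishing of the $s$-jet on $\partial\Omega$. By Céa's lemma, in case (a) of Theorem 1 the Galerkin method for the clamped biharmonic problem has $H^2$ error $O(h^{\tau-2})$ for smooth solutions.

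## 5. Tools for lower bounds

Constants may now depend on $p$ and $\varphi$. Let $\mathcal P_n$ be the polynomials of degree at most $n$, with $\mathcal P_n=\{0\}$ for $n<0$.

If $f$ is smooth and $|f^{(n)}|\ge\varepsilon$ on an interval $\omega$ of length $h$, then
$$\operatorname{dist}_{L^2(\omega)}(f,\mathcal P_{n-1})\ge c_n\varepsilon h^{n+1/2}.\tag{11}$$
To see this, test against the Legendre polynomial of degree $n$ on $\omega$, and integrate by parts $n$ times using Rodrigues' formula.

**Lemma 6.** For generic $\varphi$ and small $h$, $\operatorname{err}^s_k(\varphi,h)\ge ch^{p+1-k}$.

*Proof.* Generically, $\partial_u^{p+1}(\varphi\circ F_\nu)$ is bounded away from zero on some rectangle inside a coarse cell. Apply (11) to $\partial_u^k(\varphi\circ F_\nu)(\cdot,v)$ with $n=p+1-k$. Then square, sum over mesh intervals and integrate in $v$. $\square$

Let $e$ be a smooth, nowhere zero vector field on a subinterval $J$ of a segment. Define
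$$\Lambda\varphi(v)=D^s\varphi(F_0(v))[e(v),\dots,e(v)].$$
For each $n\ge0$,
$$D^n\Lambda\varphi\not\equiv0\text{ on }J\quad\text{for generic }\varphi.\tag{12}$$
The exceptional functions form a closed subspace, so it suffices to find one test function outside it. Take $v_0$ in the interior of $J$, and $\xi\in\mathbb R^2$ orthogonal to neither $e(v_0)$ nor $F_0'(v_0)$. Any $\varphi$ equal to $(\xi\cdot(x-F_0(v_0)))^{n+s}$ near $F_0(v_0)$ has $D^n\Lambda\varphi(v_0)\neq0$.

**Lemma 7.** Let $J=I$ be a segment and let $0\le d<p-s$. Suppose that, for all $h$ and all $\varphi_h\in V_h^s$, the function $\Lambda\varphi_h$ lies in $\mathcal P_d$ on each mesh interval. Then, for generic $\varphi$ and small $h$,
$$\operatorname{err}^s_k(\varphi,h)\ge ch^{d+s+3/2-k}\qquad(0\le k\le s+1).$$

*Proof.* Put $g=\varphi\circ F^R$ and $g_h=\varphi_h\circ F^R$. The function $D\Lambda\varphi$ is a linear combination, with smooth coefficients, of the $\partial^\gamma g(0,\cdot)$ with $|\gamma|\le s+1$.

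Let $K=[0,h]\times\omega$ be a mesh cell along $I$. For polynomials $z$ of bidegree $(p,p)$, scaling gives
$$\|\partial^\gamma z(0,\cdot)\|_{L^2(\omega)}\le Ch^{k-s-3/2}\|z\|_{H^k(K)}\qquad(|\gamma|\le s+1).$$
Apply this to $z=g_h-T$, where $T$ is a Taylor polynomial of $g$ on $K$ of total degree $p$. Since $|\partial^\gamma(g-T)|\le Ch^{p+1-|\gamma|}$ on $K$, we get
$$\|D\Lambda(\varphi-\varphi_h)\|_{L^2(\omega)}\le Ch^{k-s-3/2}\|g-g_h\|_{H^k(K)}+Ch^{p-s+1/2}.$$

Sum the squares over $\omega$. The function $D\Lambda\varphi_h$ is piecewise in $\mathcal P_{d-1}$, so (11) and (12) bound the left side from below:
$$ch^d\le Ch^{k-s-3/2}\|\varphi-\varphi_h\|_{H^k(\Omega)}+Ch^{p-s}.$$
Since $d<p-s$, the last term can be absorbed for small $h$. $\square$

## 6. Completion of the proof of Theorem 1

Fix a segment $I$. Let $M$ be the $\mathbb R[v]$-module of polynomial triples $w=(w_0,w_L,w_R)$ that satisfy (1) on $I$. By analyticity, it suffices that (1) hold on a subinterval. This is the syzygy module used for dimension counts in [1, 11]. It is free, of rank at most two.

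The members of any basis of $M$ are linearly independent at every $v_0\in I$. Otherwise a nontrivial constant combination of them would be divisible by $v-v_0$. The quotient would lie in $M$ but have non-polynomial coordinates in the basis.

Define the *degree* and *leading vector* of $w$ to be those of the vector polynomial $(vw_0,w_L,w_R)$. Suppose $M$ has rank two. Call a basis $w^1,w^2$, with degrees $d_1\le d_2$, *reduced* if its leading vectors are independent. This is the classical notion of a minimal basis or $\mu$-basis [5, 11].

A basis minimizing $d_1+d_2$ is reduced. If it were not, subtracting a constant multiple of $v^{d_2-d_1}w^1$ from $w^2$ would lower $d_2$. In a reduced basis leading terms cannot cancel, so
$$\deg(\sigma_1w^1+\sigma_2w^2)=\max_i(\deg\sigma_i+d_i)\qquad(\sigma_i\in\mathbb R[v]).\tag{13}$$

**Lemma 8.** Suppose $I$ is not $1$-flat. If $\operatorname{rank}M<2$, then $\mu_1(I)=\infty$. Otherwise $\mu_1(I)=d_2$ for any reduced basis.

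*Proof.* The components of a chart of degree $d$ give two pointwise independent elements of $M$ of degree at most $d$. This forces rank two, and (13) gives $d\ge d_2$.

Conversely, let $X^S$ have components $D^{-1}w^i_0+u\,w^i_S$, $i=1,2$. They are compatible and have degree at most $d_2$ in $v$. Since $\alpha^L\alpha^R\ne0$, a solution of (1) at a point is determined by $(w_0,w_S)$, for either $S$. Pointwise independence of $w^1,w^2$ therefore gives $\det DX^S(0,v)\ne0$. $\square$

The map
$$W(v)\xi=(\xi\cdot F_0',\ \xi\cdot\partial_uF^L,\ \xi\cdot\partial_uF^R)$$
is an isomorphism from $\mathbb R^2$ onto the plane defined by (1). For $\varphi\in C^1(\overline\Omega)$ put
$$w(\varphi)=(g_0',g_1^L,g_1^R)=W\,\nabla\varphi(F_0).$$
If $\varphi_h\in V_h^1$, then on each mesh interval $w(\varphi_h)$ is an element of $M$ of degree at most $p$.

In rank two, write $w(\varphi)=\sigma_1w^1+\sigma_2w^2$ pointwise, using a reduced basis. Then $\Lambda\varphi:=\sigma_2$ has the form $e\cdot\nabla\varphi(F_0)$ with $e$ smooth and nowhere zero. By (13),
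$$\Lambda\varphi_h\in\mathcal P_{p-d_2}\quad\text{on each mesh interval}.\tag{14}$$

**Lower bound in (a).** If $\mu\le1$, then $\tau=p+1$ and Lemma 6 applies. If $\mu\ge2$, choose $I$ with $\mu_1(I)=\mu$. By Lemma 8 and (14), Lemma 7 applies with $s=1$ and $d=p-\mu$. It gives the exponent $p-\mu+\frac52-k=\tau-k$.

**Proof of (b).** Choose $I$ with $\mu_1(I)\ge p-r\ge1$, so that $I$ is not $1$-flat. We find an interval $J\subset I$ and an operator $\Lambda$ as in Section 5, both independent of $h$, such that
$$\Lambda\varphi_h|_J\in\mathcal P_r\qquad\text{for all }\varphi_h\in V_h^1.\tag{15}$$

*Rank at most one.* If $M$ has a generator $w^1\neq0$, let $e$ be the rotation of $W^{-1}w^1$ by a right angle. If $M=0$, let $e$ be any nonzero constant. In both cases $\Lambda\varphi_h=0$ on $I$.

*Rank two, $\beta\not\equiv0$.* Choose $J$ on which $\beta$ has no zero. The components $w_L,w_R$ of $w(\varphi_h)$ are $C^r$ on $I$. By (1), so is $w_0$ on $J$. Hence $\Lambda\varphi_h\in C^r(J)$. By (14) it is piecewise of degree at most $r$, so it is a single polynomial.

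*Rank two, $\beta\equiv0$.* Now $M$ has a basis of the form $w^1=(1,0,0)$, $w^2=(0,w^2_L,w^2_R)$, and $w^2_L$ has no zero on $I$. We have $\partial_uF^R=(w^2_R/w^2_L)\,\partial_uF^L$. Since $I$ is not $1$-flat, $w^2$ is not constant. The basis is therefore reduced, with $d_1=1\le d_2$. Then $\Lambda\varphi_h=w_L(\varphi_h)/w^2_L$ is $C^r$, and (14) again gives (15).

By the trace theorem, $\Lambda:H^2(\Omega)\to L^2(J)$ is bounded. Hence, for all $h$,
$$\operatorname{err}^1_2(\varphi,h)\ge c\operatorname{dist}_{L^2(J)}(\Lambda\varphi,\mathcal P_r).$$
The right side is positive for generic $\varphi$, by (12). $\square$

## 7. Proof of Theorem 2(b)

Let $I$ satisfy (2). Let $g$ be a pair of polynomials of degree at most $n$ in $v$ that is $s$-compatible on a subinterval. Let $a_\gamma(v)$, $|\gamma|\le s$, be its physical derivatives at $F_0(v)$. We claim that
$$a_\gamma\in\mathcal P_{n-|\gamma|q}.\tag{16}$$

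Write $F^S=(x,y)$ and $\mathcal J=x_uy_v-x_vy_u$. Then $\deg_v\mathcal J\le2q-1$ and $\mathcal J(0,\cdot)=\alpha^S$. Physical differentiation is given by
$$\partial_x=\mathcal J^{-1}(y_v\partial_u-y_u\partial_v),\qquad\partial_y=\mathcal J^{-1}(x_u\partial_v-x_v\partial_u).$$
Each operator in parentheses raises the degree in $v$ by at most $q-1$. By the quotient rule and induction, the physical derivative of index $\gamma$ equals $R^S_\gamma/\mathcal J^{2|\gamma|}$, where $R^S_\gamma$ is a polynomial with $\deg_vR^S_\gamma\le n+|\gamma|(3q-2)$. Thus
$$a_\gamma=\frac{R^L_\gamma(0,\cdot)}{(\alpha^L)^{2|\gamma|}}=\frac{R^R_\gamma(0,\cdot)}{(\alpha^R)^{2|\gamma|}}.$$
The denominators are coprime, so $a_\gamma$ is a polynomial. Its degree is at most $n+|\gamma|(3q-2)-2|\gamma|(2q-1)=n-|\gamma|q$. This proves (16).

If $n<q$, the gradient vanishes by (16), so there is no chart of degree less than $q$. The segment is not $s$-flat, because $\alpha^R/\alpha^L$ is not constant. Hence $\mu_s=q$.

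For $q=1$, the lower bound is Lemma 6. For $q\ge2$, apply Lemma 7 with $e=(1,0)$ and $d=p-sq$. Its hypothesis is (16) with $n=p$, and $d+s+\frac32=\tau_s$. $\square$

Condition (2) holds outside an algebraic hypersurface in the space of coefficients of $F_0$, $\partial_uF^L(0,\cdot)$ and $\partial_uF^R(0,\cdot)$. Indeed, it asks that a resultant and a leading coefficient be nonzero. Neither vanishes identically: for $F_0'=(v^{q-1},1)$, the $\alpha^S$ can be arbitrary polynomials of degree at most $2q-1$.

## 8. Optimal order and analysis-suitability

An interval of an interface is AS-$G^1$ [4] if there are $\hat\alpha^S,\hat\beta^S\in\mathcal P_1$, with $\hat\alpha^L\hat\alpha^R>0$, such that on that interval
$$\kappa:=\frac{\alpha^R}{\alpha^L}=\frac{\hat\alpha^R}{\hat\alpha^L},\qquad b:=\frac{\beta}{\alpha^L}=\hat\beta^R-\kappa\hat\beta^L.\tag{17}$$
A geometry is AS-$G^1$ if this holds on each whole interface.

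**Proof of Corollary 3.** The first assertion follows directly from Theorem 1.

Condition (17) says that $(1,\hat\beta^L,\hat\beta^R)$ and $(0,\hat\alpha^L,\hat\alpha^R)$ solve (1). On a segment they are independent elements of $M$ of degree at most one. So $\mu_1(I)\le1$ by (13) and Lemma 8.

Conversely, $1$-flat segments satisfy (17). A chart of degree one gives two pointwise independent elements of $M$ of degree at most one. Their first components are constants, not both zero. Constant linear combinations bring them to the form above. Independence and (1) force $\hat\alpha^L\hat\alpha^R>0$, so (17) holds.

Now suppose that the patches are $C^3$ and that (17) holds on each segment. Then $\kappa$ and $b$ are $C^2$. Two quotients of linear polynomials with the same $2$-jet at a point coincide, since the numerator of their difference has degree at most two. So $\kappa$ is a single such quotient on $[0,1]$.

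- If $\kappa$ is constant, then $b$ is piecewise linear and $C^2$, hence linear. So (17) holds globally.
- Otherwise $\kappa=A^R/A^L$ with linearly independent $A^L,A^R\in\mathcal P_1$. They have no zeros on $[0,1]$, because $0<\kappa<\infty$. The function $A^Lb$ is piecewise quadratic and $C^2$, hence quadratic. Since $A^L\mathcal P_1+A^R\mathcal P_1=\mathcal P_2$, (17) again holds globally.

Examples A and B prove the last assertion. $\square$

Put $z=v-\frac12$ and $z_+=\max\{z,0\}$.

**Example A ($C^1$ patches).** Let
$$F^L=\big((1-z_+^2)u,\ v\big),\qquad F^R=\big((1+z)u,\ v\big).$$
This is a regular $C^1$ spline geometry of degree two. Here $b=0$, while $\kappa=1+z$ for $z\le0$ and $\kappa=1/(1-z)$ for $z\ge0$. Thus (17) holds on each half of the interface but not on the whole. The geometry is not AS-$G^1$, yet the order is optimal for $r=1$ and all $p\ge3$.

**Example B ($C^2$ patches).** Let $y=z-z_+^3/3$ and
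$$F^L=(u,\ y),\qquad F^R=\big((1+z)u,\ y+\varepsilon(1-z_+^4)u\big).$$
For small $\varepsilon>0$ this is a regular $C^2$ spline geometry of degree four. Here $\kappa=1+z$ and $b=\varepsilon(1+z_+^2)$. Condition (17) holds on an interval exactly when $b\in\mathcal P_2$ there. So it holds on each half but not on the whole. The order is optimal for $r=2$ and all $p\ge4$.

**Example C (a correction to [4]).** For $m\ge1$ let
$$F^L=(u,v),\qquad F^R=\big((1+v^m)u,\ v+v^{m+1}u\big).$$
Relation (1) reads $w_R=v^{m+1}w_0+(1+v^m)w_L$. The triples $(1,-v,-v)$ and $(0,1,1+v^m)$ form a reduced basis, so $\mu=m$.

For $p-r=m+1$, Corollary 1 of [4] predicts locking, because $\deg\beta\ge p-r$. Theorem 1 shows that the spaces converge, with $H^2$ order $\min\{p-1,\,p-m+\frac12\}$. The product description of the trace space in [4, Theorem 3] misses the cancellation between $\beta w_0$ and $\alpha^Rw_L$.

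**Example D (the distorted rectangle of [4]).** There $\alpha^L=1$, $\beta=0$ and $\alpha^R$ is quadratic, so $\mu=2$. The spaces lock for $p=3$, as observed in [4]. For $p=4$, $r=1$, that paper argues that the $H^2$ order is at most $5/2$, but could not resolve the rate numerically. By Theorem 1, the best-approximation orders in $H^2$, $H^1$ and $L^2$ are exactly $5/2$, $7/2$ and $9/2$.

## References

1. A. Blidia, B. Mourrain, N. Villamizar, *$G^1$-smooth splines on quad meshes with 4-split macro-patch elements*, Comput. Aided Geom. Design 52–53 (2017); arXiv:1703.06717.
2. C. de Boor, G. J. Fix, *Spline approximation by quasiinterpolants*, J. Approx. Theory 8 (1973), 19–45.
3. C. L. Chan, C. Anitescu, T. Rabczuk, *Isogeometric analysis with strong multipatch $C^1$-coupling*, Comput. Aided Geom. Design 62 (2018).
4. A. Collin, G. Sangalli, T. Takacs, *Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces*, Comput. Aided Geom. Design 47 (2016); arXiv:1509.07619.
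5. G. D. Forney, *Minimal bases of rational vector spaces, with applications to multivariable linear systems*, SIAM J. Control 13 (1975), 493–520.
6. F. Hasanova, S. Takacs, T. Takacs, *Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations*, arXiv:2605.13270 (2026).
7. M. Kapl, G. Sangalli, T. Takacs, *Dimension and basis construction for analysis-suitable $G^1$ two-patch parameterizations*, Comput. Aided Geom. Design 52–53 (2017); arXiv:1701.06442.
8. M. Kapl, G. Sangalli, T. Takacs, *Isogeometric analysis with $C^1$ functions on planar, unstructured quadrilateral meshes*, SMAI J. Comput. Math. S5 (2019), 67–86.
9. M. Kapl, G. Sangalli, T. Takacs, *A family of $C^1$ quadrilateral finite elements*, Adv. Comput. Math. 47 (2021).
10. M. Kapl, V. Vitrih, *$C^s$-smooth isogeometric spline spaces over planar multi-patch parameterizations*, arXiv:2008.06247.
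11. B. Mourrain, R. Vidunas, N. Villamizar, *Dimension and bases for geometrically continuous splines on surfaces of arbitrary topology*, Comput. Aided Geom. Design 45 (2016).
12. E. Sande, C. Manni, H. Speleers, *Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence*, Math. Models Methods Appl. Sci. 29 (2019), 1175–1205.
13. E. Sande, C. Manni, H. Speleers, *Ritz-type projectors with boundary interpolation properties and explicit spline error estimates*, Numer. Math. 151 (2022).
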